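\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{{\bf The Sharp Replacement for the Bekenstein Bound at Low Energy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bekenstein's bound $S\le x\equiv 2\pi RE$ fails at small $x$ when $S$ is the total von Neumann entropy and $E$ the mean energy of a state that is the vacuum outside radius $R$. Page conjectured that some finite bound still holds, and that for a massless scalar field it behaves as $x\ln(1/x)$. It is proved here that in every four-dimensional local quantum field theory obeying Haag duality and a standard phase-space condition, free or interacting, the maximum entropy is finite and is at most $[2/(\pi j_1)^2+o(1)]\,x\ln^2(1/x)$, where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. This universal constant is attained whenever a local field creates a massless scalar particle, so the conjectured asymptotic form is false. The exact leading behavior is also found for conformal field theories, where the lowest scaling dimension $\Delta$ changes $j_1$ to $j_{2\Delta-1}$, and for theories with a mass gap, where one logarithm is lost. The results extend to all spacetime dimensions $d\ge3$.
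\end{abstract}

\section{Introduction}

Bekenstein was led by black hole thermodynamics to propose \cite{Bek} that a system of energy $E$ which fits inside a sphere of radius $R$ has entropy
\begin{equation}
S\le x\equiv 2\pi RE ,
\label{bek}
\end{equation}
in units with $\hbar=c=k_{\rm Boltzmann}=1$. Newton's constant does not appear, so the proposal can be tested in quantum field theory in flat spacetime, once its terms have been defined. For fields confined by walls it has well-known counterexamples, which Page has reviewed \cite{Page18}.

The versions that have been proved change the meaning of $S$. Casini \cite{Casini} compared a vacuum-subtracted local entropy with a modular energy, and Longo and Xu \cite{LX} made his argument rigorous. Blanco and Casini \cite{BC} bounded a combination of entropies of nested regions. More recently Longo \cite{Longo} proved (\ref{bek}) for localized pure states, with $S$ the local relative entropy with respect to the vacuum. This has been extended to approximately localized states \cite{HL} and to wave packets \cite{HLM}. Hayden and Wang \cite{HW} have examined which communication capacities obey a bound of this kind.

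Page \cite{Page08,Page18} kept instead the most literal meanings. For him $S$ is the von Neumann entropy of the whole quantum state, $E$ is its mean energy, and the state must agree with the vacuum outside the sphere. He conjectured that the supremum $\sigma(R,E)$ of $S$ is finite. By mixing the vacuum with a local unitary excitation, he showed that $\sigma$ exceeds $x$ when $x$ is small. For a free massless scalar field his states give
\begin{equation}
S\sim\frac{x}{\gamma}\left(\ln\frac{\gamma}{x}+1\right),\qquad \gamma\approx12.6048,
\label{page}
\end{equation}
and he conjectured that this is also the asymptotic form of $\sigma$. The same states had been studied by Olum \cite{Olum} for a free field in one space dimension. He found numerical evidence that as $E\to0$ they hold as much entropy as a rigid box whose length grows without limit.

Here I shall find the bound that replaces (\ref{bek}) at low energy with Page's definitions, for general theories and with the best constant. Sections 2 and 3 give the assumptions and the results. Section 4 derives a restriction that locality places on the energy spectrum of a local excitation. Section 5 constructs states of large entropy, and Sections 6 and 7 show that no states do better.

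\section{Vacuum-Outside-R States}

Consider Minkowski spacetime of dimension $d\ge3$. A theory will mean a translation-covariant net of von Neumann algebras on a separable Hilbert space, with the algebras of spacelike separated regions commuting. The spectrum of the energy and momentum $(H,\mathbf P)$ lies in the closed forward cone. The vacuum $\Omega$ is the unique invariant state and is cyclic for every double cone (the Reeh--Schlieder property). I write $\langle A\rangle=\langle\Omega,A\Omega\rangle$ and $A(t)=e^{iHt}Ae^{-iHt}$. Expectation values of $H$ are understood as quadratic forms.

Let $\M_R$ be the algebra of the double cone $|\mathbf y|+|t|<R$. I assume Haag duality, which says that $\M_R$ is the commutant of the algebra of the exterior region $|\mathbf y|>R+|t|$. Write the modular operator of $(\M_R,\Omega)$ as $e^{-K_R}$. Then $\M_R\Omega$ is a core for $e^{-K_R/2}$, and
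\begin{equation}
\|e^{-K_R/2}A\Omega\|=\|A^*\Omega\|,\qquad A\in\M_R .
\label{tomita}
\end{equation}

A density matrix $\rho$ is vacuum-outside-$R$ if $\tr\rho Y=\langle Y\rangle$ for every $Y$ in the exterior algebra. The quantity to be determined is
\begin{equation}
\sigma(R,E)=\sup\{-\tr\rho\ln\rho:\ \rho\ \text{vacuum-outside-}R,\ \tr\rho H=E\}.
\end{equation}

If operators $V_i\in\M_R$ obey $\sum_iV_i^*V_i=1$, then $\sum_i|V_i\Omega\rangle\langle V_i\Omega|$ is vacuum-outside-$R$. Conversely, let $\rho=\sum_ip_i|\psi_i\rangle\langle\psi_i|$ be the spectral decomposition of a vacuum-outside-$R$ state. For exterior $Y$ we have $p_i\|Y\psi_i\|^2\le\|Y\Omega\|^2$. Hence $Y\Omega\mapsto\sqrt{p_i}\,Y\psi_i$ defines a contraction that commutes with the exterior algebra, and
\begin{equation}
\sqrt{p_i}\,\psi_i=V_i\Omega,\qquad V_i\in\M_R,\qquad\|V_i\|\le1 .
\label{licht}
\end{equation}
This is the argument Licht \cite{Licht} used for pure states.

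Some limit on the local degrees of freedom is needed, since infinitely many identical species would make $\sigma$ infinite. I assume the following \emph{phase-space condition}: for each $R$ and $N$ there are constants $\beta,C>0$ and orthogonal projections $Q_n$ of rank at most $n$ such that
\begin{equation}
\|(1-Q_n)e^{-\beta H}A\Omega\|\le Cn^{-N}\|A\|,\qquad A\in\M_R,\quad n\ge1 .
\label{phase}
\end{equation}
This follows from the Buchholz--Wichmann nuclearity condition \cite{BW} in the form that asks $A\mapsto e^{-\beta H}A\Omega$ to be $p$-nuclear for every $p>0$. Indeed, keeping the $n$ largest terms of a $p$-nuclear expansion with $p<1$ leaves an error $O(n^{1-1/p})$.

A conformal field theory will mean a conformally covariant theory in which $\tr e^{-\beta L_0}<\infty$ for all $\beta>0$. Here $L_0$ is the conformal Hamiltonian, whose eigenvalues are the scaling dimensions. Its lowest nonzero eigenvalue $\Delta$ obeys the unitarity bound $\Delta\ge(d-2)/2$. Both $H$ and $L_0$ are generators of the subgroup $\widetilde{SL}(2,\mathbb R)$ that acts on the time axis by M\"obius maps. By \cite{HiL,BGL} so is $K_R$, which corresponds to the vector field $\pi R^{-1}(R^2-t^2)\partial_t$.

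In such a theory (\ref{phase}) is automatic. Propositions 3.1 and 4.1 of \cite{BDL} say that $e^{-K_{2R}/4}e^{K_R/4}$ has the same singular values $s_n$ as $2^{-L_0}$, and that $\|e^{-4RH}e^{K_{2R}/8}\|\le1$. For $A\in\M_R$ with $\|A\|\le1$, the vectors $e^{-K_{2R}/4}A\Omega$ therefore lie within $s_n$ of an $n$-dimensional subspace. Cutting the spectrum of $K_{2R}$ at $u$ shows that the vectors $e^{-K_{2R}/8}A\Omega$, and hence also the vectors $e^{-4RH}A\Omega$, lie within $e^{-u/8}+e^{u/8}s_n$ of such a subspace. The minimum over $u$ is $2\sqrt{s_n}$, which decreases faster than every power of $n$.

\section{Sharp Entropy Bounds for Vacuum-Outside-R States}

Let $j_\nu$ be the first positive zero of $J_\nu$, and define
\begin{equation}
C_\nu=\frac{2}{\pi^2j_\nu^2},\qquad \ell=\ln\frac1x .
\end{equation}
All asymptotic statements about $\sigma$ refer to $E\to0$ with the theory and $R$ fixed.

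The main result is that \emph{in every theory obeying the assumptions of Section 2, $\sigma(R,E)$ is finite for all $R$ and $E$, and}
\begin{equation}
\limsup_{x\to0}\frac{\sigma(R,E)}{x\ln^2(1/x)}\le C_{d-3} .
\label{univ}
\end{equation}
The constant does not depend on the masses, the couplings, or the number of species. In three classes of theories the leading behavior can be found exactly.

First, say that a theory has a massless scalar if it contains a Hermitian scalar Wightman field $\phi$ whose K\"all\'en--Lehmann measure has an atom at zero mass. Here ``contains'' means that the closure of $\phi(f)$ is affiliated with $\M_r$ whenever the real test function $f$ is supported in the corresponding double cone. The field need not be free; it may, for example, create a Goldstone boson. \emph{Every theory with a massless scalar saturates (\ref{univ}):}
\begin{equation}
\sigma(R,E)\sim C_{d-3}\,x\ln^2(1/x).
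\label{scalar}
\end{equation}

Second, \emph{every conformal field theory has}
\begin{equation}
\sigma(R,E)\sim C_{2\Delta-1}\,x\ln^2(1/x).
\label{cft}
\end{equation}

Third, \emph{if the spectrum of $H$ on $\Omega^\perp$ begins at $m_0>0$, then}
\begin{equation}
\sigma(R,E)\sim\frac{E}{m_0}\ln(1/x).
\label{gap}
\end{equation}

For $d=4$ we have $j_1\approx3.8317$, so the universal constant is $C_1\approx0.01380$. By (\ref{scalar}), the conjectured maximum (\ref{page}) is too small by an unbounded factor. The free Maxwell field has $\Delta=2$, and its constant is $C_3\approx0.00498$.

The origin of the second logarithm is as follows. An eigenvector of $\rho$ with small probability $p$ supplies entropy $p\ln(1/p)$. By (\ref{licht}) it may be created by a local operator of norm as large as $p^{-1/2}$. Such an operator can make an excitation much softer than $1/R$, and the least possible energy turns out to be $\pi j_\nu^2/[4R\ln(1/p)]$, with $\nu=d-3$ or $2\Delta-1$.

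\section{Energy Spectra of Local Excitations}

Fix $\nu\ge0$. Call $(w,F)$ an \emph{elementary pair} for the radius $R$ if it has two properties. The weight $w$ is a nonzero, nonnegative function on $(0,\infty)$ with $w(\omega)/\omega^\nu$ nondecreasing. The function $F$ is entire of exponential type at most $2R$, and is nonnegative and integrable on the real axis. Such a pair defines two measures on $(0,\infty)$,
\begin{equation}
d\mu_\pm=w(\omega)F(\pm\omega)\,d\omega ,
\end{equation}
with total masses $|\mu_\pm|$. The Fourier transform of $F$ is supported in $[-2R,2R]$ and bounded by $\|F\|_1$, so
\begin{equation}
\sup_{\mathbb R}F\le R\|F\|_1 .
\label{sup}
\end{equation}
At most half of $\|F\|_1$ therefore comes from $|\omega|<1/(4R)$. Since $w$ is nondecreasing,
\begin{equation}
w\big(1/(4R)\big)\,\|F\|_1\le2(|\mu_+|+|\mu_-|).
\label{mass}
\end{equation}

Say that a theory \emph{admits the exponent} $\nu$ if the following holds for every $R$ and every $A\in\M_R$ with $\langle A\rangle=0$. The spectral measure of $H$ in the vector $A\Omega$ is a sum or integral of measures $\mu_+$ of elementary pairs, and $\|A^*\Omega\|^2$ is the same sum or integral of the numbers $|\mu_-|$.

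\emph{Every theory admits the exponent $d-3$.} This is a form of the Jost--Lehmann--Dyson representation \cite{JLD}, and it can be derived as follows. Let $U=e^{i(Ht-\mathbf P\cdot\mathbf y)}$ with $|\mathbf y|>2R+|t|$. Then $A$ belongs to the algebra of a wedge, and $A'=UAU^*$ belongs to its commutant. By Borchers' theorem \cite{Borchers}, the modular group of the wedge acts on the two null translations along its faces as a boost, and the modular conjugation inverts them. Both commute with the translations along the edge, which preserve the algebra and $\Omega$. Every spectral projection $\Pi$ of $H^2-\mathbf P^2$ therefore commutes with the Tomita operator $\mathcal S$ of the wedge. Using $\mathcal SA^*\Omega=A\Omega$ and $\mathcal S^*A'\Omega=A'^*\Omega$, we get
\begin{equation}
\langle A\Omega,\Pi UA\Omega\rangle
=\langle\mathcal S\Pi A^*\Omega,A'\Omega\rangle
=\langle A'^*\Omega,\Pi A^*\Omega\rangle
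=\langle A^*\Omega,\Pi U^*A^*\Omega\rangle .
\label{shell}
\end{equation}

Disintegrate the energy-momentum measures of $A\Omega$ and $A^*\Omega$ with respect to a common measure on the mass $m$. Call the resulting finite measures on spatial momentum $\alpha_+$ and $\alpha_-$, reversing the sign of $\mathbf p$ in the latter. Apply (\ref{shell}) to a countable dense set of translations and use continuity. For almost every $m$ this gives, with $\omega=\sqrt{\mathbf p^2+m^2}$,
\begin{equation}
\int e^{-i\mathbf p\cdot\mathbf y}\left(e^{i\omega t}d\alpha_+-e^{-i\omega t}d\alpha_-\right)=0
\qquad\text{for }|\mathbf y|>2R+|t| .
\end{equation}
Take the value and the time derivative at $t=0$, as distributions in $\mathbf y$. By the Paley--Wiener--Schwartz theorem, $\alpha_+-\alpha_-$ and $\omega(\alpha_++\alpha_-)$ have densities $f$ and $g$ that are entire of exponential type at most $2R$. There is no atom at $\omega=0$, because $\langle A\rangle=0$. Thus
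\begin{equation}
d\alpha_\pm=(g\pm\omega f)\,\frac{d^{d-1}p}{2\omega}.
\end{equation}

The angular integrals of $f$ and $g$ are even entire functions of $|\mathbf p|$, and so are entire functions $\bar f,\bar g$ of $\omega^2-m^2$. The energy distributions on this mass shell are therefore $w(\omega)F(\pm\omega)d\omega$, where
\begin{equation}
w=(\omega^2-m^2)^{(d-3)/2}\,1_{\omega>m},\qquad
F=\tfrac12\left[\bar g(\omega^2-m^2)+\omega\bar f(\omega^2-m^2)\right].
\end{equation}
Here $F$ has type at most $2R$ and is nonnegative for real $|\omega|\ge m$. It is integrable because $\alpha_\pm$ are finite.

It remains to deal with the sign of $F$ on $[-m,m]$. Unless it vanishes identically, $F$ has an even number of zeros there, counted with multiplicity. Dividing them out leaves an entire function that is nonnegative on the real axis. Each pair of removed linear factors is a convex combination of $(\omega-m)^2$, $(\omega+m)^2$, and $\omega^2-m^2$. Hence
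\begin{equation}
F=F_1+(\omega^2-m^2)F_2 ,
\end{equation}
with $F_1$ and $F_2$ nonnegative, integrable, and of type at most $2R$. Both $(w,F_1)$ and $((\omega^2-m^2)w,F_2)$ are elementary pairs for $\nu=d-3$, as required. (Every estimate below is additive in the pairs, so these two can be recombined before integrating over $m$.)

\emph{A conformal field theory admits the exponent $2\Delta-1$.} Under $\widetilde{SL}(2,\mathbb R)$, the space $\Omega^\perp$ is a direct sum of irreducible representations with lowest weights $h\ge\Delta$, each of which reduces $H$ and $K_R$. Such a representation has a standard realization on $L^2((0,\infty),\omega^{2h-1}d\omega)$, with $H$ acting as $\omega$. The vectors $\hat f(\omega)=\int f(t)e^{i\omega t}dt$ transform like smearings of a field of dimension $h$, and their inner product has the kernel $\Gamma(2h)[i(t-t'-i0)]^{-2h}$.

Take $f\in C_c^\infty(-R,R)$ and put $t=R\tanh s$. Then $K_R/\pi$ generates translations in $s$ of the function $f\cdot(dt/ds)^{1-h}$, in terms of which the kernel is $W(s-s')$, with
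\begin{equation}
W(s)=\Gamma(2h)\,[i\sinh(s-i0)]^{-2h}.
\end{equation}
This is analytic for $-\pi<\im s<0$, and its boundary value at $s-i\pi$ is $W(-s)$. So $\langle\hat f,e^{iuK_R/\pi}\hat f\rangle$ continues to $u=i\pi$, where $f$ is replaced by its complex conjugate. Thus $\hat f$ is in the domain of $e^{-K_R/2}$, and
\begin{equation}
\|e^{-K_R/2}\hat f\|^2=\int_0^\infty|\hat f(-\omega)|^2\omega^{2h-1}d\omega .
\label{kms}
\end{equation}

These vectors are dense, because a nonzero positive-frequency distribution cannot vanish on an interval. They form a subspace invariant under $e^{iuK_R}$, and so they are a core for $e^{-K_R/2}$. By (\ref{mass}) and (\ref{kms}), the graph norm controls the norm of $\hat f$ in $L^2(\mathbb R)$. Every vector in the domain is therefore the restriction of an entire function $\psi$ of type at most $R$ that is square integrable on $\mathbb R$ and obeys (\ref{kms}). Each irreducible component of $A\Omega$ thus gives the elementary pair $w=\omega^{2h-1}$, $F(\omega)=\psi(\omega)\overline{\psi(\bar\omega)}$. Equation (\ref{tomita}) completes the proof.

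For the lower bounds we need operators whose spectrum actually begins with the admitted power. Let $\Pi_\omega$ be the spectral projection of $H$ for $(0,\omega]$. Call an operator \emph{smooth} if $a(t)$ is infinitely differentiable in norm. \emph{Let $\nu=d-3$ in a theory with a massless scalar, or $\nu=2\Delta-1$ in a conformal field theory. Then for every $r>0$ there is a smooth $a\in\M_r$ with $\langle a\rangle=0$ and}
\begin{equation}
\|\Pi_\omega a\Omega\|^2\sim c\,\omega^{\nu+1}\quad(\omega\to0),\qquad c>0 .
\label{threshold}
\end{equation}

To see this, take an elementary pair for the radius $r$. The function $wF/\omega^\nu$ has a limit as $\omega\downarrow0$. By (\ref{sup}) and (\ref{mass}), it is at most $2r(4r)^\nu(|\mu_+|+|\mu_-|)$ for $\omega\le1/(4r)$. Dominated convergence shows that $c(a)=\lim\omega^{-\nu-1}\|\Pi_\omega a\Omega\|^2$ exists for every $a\in\M_r$. The same estimate gives
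\begin{equation}
\omega^{-\nu-1}\|\Pi_\omega\xi\|^2\le 2r(4r)^\nu\left(\|\xi\|^2+\|e^{-K_r/2}\xi\|^2\right),\qquad\omega\le\frac1{4r},
\label{cont}
\end{equation}
first for $\xi\in\M_r\Omega$ and then on the whole domain of $e^{-K_r/2}$.

That domain contains a vector $\xi$ for which the left side of (\ref{cont}) stays away from zero as $\omega\to0$. In the conformal case take $\xi=\hat f$ in a component with $h=\Delta$, where $\int f\ne0$. In the massless case take $\xi=\phi(f)\Omega$ with $\int f\ne0$. It lies in the domain because the closure of $\phi(f)$ is affiliated with $\M_r$, and the zero-mass atom alone contributes a term of order $\omega^{d-2}$ to $\|\Pi_\omega\xi\|^2$. Approximating $\xi$ by $a\Omega$ in the graph norm gives $c(a)>0$, by (\ref{cont}). Finally, subtract $\langle a\rangle$ and average $a(t)$ against a smooth function of unit integral supported in $(-r,r)$. This makes $a$ smooth and preserves $c(a)$. It doubles $r$, which was arbitrary.

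\section{States That Attain the Bounds}

Fix $0<\eta<1$. Suppose that for each small $p$ we have a smooth $A\in\M_R$ with
\begin{equation}
\begin{gathered}
\langle A\rangle=0,\qquad\|A\Omega\|=1,\qquad\langle A\Omega,HA\Omega\rangle\sim\varepsilon(p),\\
\|A^{(n)}\|=O(p^{-(1-\eta)/2})\quad\text{for each }n\ge0 .
\end{gathered}
\label{wish}
\end{equation}
Here $A^{(n)}$ is the $n$th time derivative, and $\varepsilon(p)$ is either a positive constant or a positive constant divided by $\ln(1/p)$. Define the vacuum-outside-$R$ state
\begin{equation}
\rho=|V\Omega\rangle\langle V\Omega|+p\,|A\Omega\rangle\langle A\Omega|,\qquad V=(1-pA^*A)^{1/2}.
\label{state}
\end{equation}

The first term costs very little energy. Let $\xi=(V-1)\Omega$. Since $1-\sqrt{1-u}\le u$ on $[0,1]$,
\begin{equation}
\|\xi\|\le p\|A^*A\Omega\|\le p\|A\|=O(p^{(1+\eta)/2}).
\end{equation}
The operator $pA^*A$ and each of its time derivatives are $O(p^\eta)$. Differentiating the binomial series for $V$ then gives $\|H^n\xi\|\le\|V^{(n)}\|=O(1)$ for each $n\ge1$. By H\"older's inequality, with $n$ large and fixed,
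\begin{equation}
\langle V\Omega,HV\Omega\rangle=\langle\xi,H\xi\rangle
\le\|\xi\|^{2-1/n}\|H^n\xi\|^{1/n}=O(p^{1+\eta/2}).
\end{equation}
The energy of $\rho$ is therefore $E_p\sim p\,\varepsilon(p)$.

The two nonzero eigenvalues of $\rho$ have sum $1$ and product
$p(1-p-|\langle\xi,A\Omega\rangle|^2)\sim p$, so its entropy is $S_p\sim p\ln(1/p)$. Given a small $E$, choose $p$ with $p\,\varepsilon(p)=2E$, so that $\ln(1/p)\sim\ell$. Mix $\rho$, with weight $E/E_p$, into the vacuum. The mixture has energy exactly $E$, and by concavity its entropy is at least $ES_p/E_p$. Hence
\begin{equation}
\sigma(R,E)\ge(1-o(1))\,\frac{E\,\ell}{\varepsilon(x)} .
\label{lower}
\end{equation}

With a mass gap, a single operator serves for all $p$. Take a unit vector with energy spectrum in $[m_0,m_0+\eta]$, and a $g\in C_c^\infty(-R/2,R/2)$ whose transform $\hat g$ does not vanish on that interval. By the Reeh--Schlieder property, the vector can be approximated by $a\Omega$ with $a\in\M_{R/2}$ and $\langle a\rangle=0$. The smooth operator $\int g(t)a(t)dt$ creates $\hat g(H)a\Omega$. Since $(1+H)\hat g(H)$ is bounded, a good enough approximation gives, after normalization, (\ref{wish}) with a constant $\varepsilon<m_0+2\eta$. Letting $\eta\to0$ proves the lower bound in (\ref{gap}).

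Without a gap, start from the operator $a\in\M_r$ of (\ref{threshold}), with $r<R$, and put $T=R-r$. We shall smear $a$ over the times $|t|<T$ with a window whose transform is allowed to be exponentially large at negative frequencies, which do not act on the vacuum. Superoscillating windows were used to prepare field states by Ber, Kenneth, and Reznik \cite{BKR}. Here we need a window with the optimal exponential cost.

Take a real $b\in C_c^\infty(-1,1)$ that does not vanish identically on $(0,1)$. For $\im\zeta<0$ and large $\kappa$, define
\begin{align}
\chi(\zeta)&=(i\zeta)^{-\nu-1}\frac1{2\pi}\int b(v)e^{iv\zeta}dv,\\
A_\kappa&=\int_{-\infty}^\infty\kappa\,\chi\big(\kappa(s-i\pi/2)\big)\,a(T\tanh s)\,ds .
\end{align}
Then $A_\kappa$ is a smooth element of $\M_R$ with $\langle A_\kappa\rangle=0$. Let $b$ be supported in $[-v_0,v_0]$, where $v_0<1$. Two integrations by parts in $v$ give
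\begin{equation}
\|A_\kappa^{(n)}\|=O(\kappa^2e^{v_0\pi\kappa/2}).
\label{norm}
\end{equation}

Since $\tanh(u+i\pi/2)=\coth u$, we have $A_\kappa\Omega=\Psi_\kappa(T\kappa H)a\Omega$, where for $z\ge0$
\begin{equation}
\Psi_\kappa(z)=\int\chi(\zeta)\exp\!\left[iz\kappa^{-1}\coth(\zeta/\kappa)\right]d\zeta .
\label{Psik}
\end{equation}
The contour is the line $\im\zeta=-\pi\kappa/2$. It can be moved to $\im\zeta=-1$, because between these lines $\chi$ decreases rapidly and $\coth(\zeta/\kappa)$ is analytic with nonnegative imaginary part. At $\zeta=u-i$ with $|u|\le\kappa$,
\begin{equation}
\im\frac{\coth(\zeta/\kappa)}{\kappa}
=\frac{\sin(2/\kappa)}{\kappa[\cosh(2u/\kappa)-\cos(2/\kappa)]}\ge\frac{c'}{1+u^2},
\end{equation}
with $c'>0$ independent of $\kappa$. As $\chi(u-i)$ decreases faster than every power of $|u|$, it follows that for every $N$
\begin{equation}
|\Psi_\kappa(z)|=O\big((1+z)^{-N}+\kappa^{-N}\big),
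\label{dom}
\end{equation}
uniformly in $z\ge0$ and large $\kappa$.

By dominated convergence, $\Psi_\kappa(z)$ tends to $\Psi(z)=\int\chi(\zeta)e^{iz/\zeta}d\zeta$, uniformly for bounded $z\ge0$. Expand $e^{iz/\zeta}=\sum_n(-z)^n(i\zeta)^{-n}/n!$, insert
$(i\zeta)^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty v^{\alpha-1}e^{-iv\zeta}dv$, and use Fourier inversion. The result is
\begin{equation}
\Psi(z)=\int_0^1b(v)\sum_{n\ge0}\frac{(-zv)^n}{n!\,\Gamma(\nu+n+1)}\,v^\nu dv
=\int_0^1b(v)\,\frac{J_\nu(2\sqrt{zv})}{(zv)^{\nu/2}}\,v^\nu dv .
\label{hankel}
\end{equation}

Now consider the measures with distribution functions
$z\mapsto(T\kappa)^{\nu+1}\|\Pi_{z/(T\kappa)}a\Omega\|^2$. By (\ref{threshold}), these functions converge to $cz^{\nu+1}$ and are bounded by a constant times $z^{\nu+1}$. The integral of $1+z$ against these measures is $O(\kappa^{\nu+2})$, because $a\Omega$ has finite energy. So (\ref{dom}) controls the tails, and for $n=0,1$,
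\begin{equation}
(T\kappa)^{\nu+1+n}\langle A_\kappa\Omega,H^nA_\kappa\Omega\rangle\longrightarrow
c(\nu+1)\int_0^\infty z^{\nu+n}\Psi(z)^2dz .
\label{moments}
\end{equation}

The Hankel transform (\ref{hankel}) is unitary on $L^2((0,\infty),v^\nu dv)$, and it turns $-v^{-\nu}\partial_vv^{\nu+1}\partial_v$ into multiplication by $z$. Thus $A=A_\kappa/\|A_\kappa\Omega\|$ has
\begin{equation}
\langle A\Omega,HA\Omega\rangle\sim\frac{q_b}{T\kappa},\qquad
q_b=\frac{\int_0^1v^{\nu+1}b'(v)^2dv}{\int_0^1v^\nu b(v)^2dv}.
\end{equation}
The smooth function $v^{-\nu/2}J_\nu(j_\nu\sqrt v)$ vanishes at $v=1$ and gives this quotient the value $j_\nu^2/4$. Cutting it off near $v=1$ and at negative $v$ gives allowed functions $b$ with $q_b$ as close to $j_\nu^2/4$ as we please.

By (\ref{moments}), the normalization costs only a power of $\kappa$, so (\ref{norm}) gives $\|A^{(n)}\|=O(e^{\pi\kappa/2})$. The choice $\pi\kappa=(1-\eta)\ln(1/p)$ therefore meets all of (\ref{wish}), and (\ref{lower}) becomes
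\begin{equation}
\liminf_{x\to0}\frac{\sigma(R,E)}{x\ell^2}\ge\frac{(1-\eta)T}{2\pi^2q_bR}.
\end{equation}
As $\eta\to0$, $r\to0$, and $q_b\to j_\nu^2/4$, the right side tends to $C_\nu$. This proves the lower bounds in (\ref{scalar}) and (\ref{cft}).

\section{The Least Energy of a Local Excitation}

The upper bounds rest on the following inequality. \emph{Suppose that the theory admits the exponent $\nu$, and let $0<q<j_\nu^2/4$. There is a $\kappa_0$, depending only on $\nu$ and $q$, such that for all $\kappa\ge\kappa_0$ and all $A\in\M_R$ with $\langle A\rangle=0$,}
\begin{equation}
\langle A\Omega,HA\Omega\rangle\ge\frac{q}{R\kappa}\left(\|A\Omega\|^2-2e^{-\pi\kappa}\|A^*\Omega\|^2\right).
\label{cost}
\end{equation}
This is a quantitative limit on the Reeh--Schlieder theorem. Blanco-Romero and Almenares Mendoza \cite{BRA} have used (\ref{tomita}) to bound the norm of a preparing operator in terms of modular energy. Inequality (\ref{cost}) bounds it in terms of the ordinary energy, and Section 5 shows that $j_\nu^2/4$ is the best constant.

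Choose units with $R=1$. The first step concerns entire functions only. \emph{For all sufficiently large $\kappa$, every $F$ of type at most $2$ that is nonnegative and integrable on the real axis satisfies}
\begin{equation}
\|F\|_1\le e^{\pi\kappa}\int_0^\infty F\,d\omega
\quad\Longrightarrow\quad
\int_0^\infty\left(\omega-\frac q\kappa\right)\omega^\nu F\,d\omega\ge0 .
\label{extremal}
\end{equation}

Suppose that there are counterexamples along a sequence $\kappa\to\infty$. Normalize them by $\int_0^\infty F=1$, and put $G(\omega)=\int_0^\omega F$. Then $G$ has type at most $2$, with $|G|\le1$ on the positive axis and $|G|\le e^{\pi\kappa}$ on the whole real axis. The Phragm\'en--Lindel\"of theorem gives $|G(\omega)|\le e^{\pi\kappa+2|\im\omega|}$.

To improve this estimate near the origin, consider
\begin{equation}
\Phi(u)=2\int_0^u\sqrt{\frac{\kappa-s}{s}}\,ds
\end{equation}
on the plane cut along $(-\infty,0]$ and $[\kappa,\infty)$, with the principal square root. The harmonic function $\re\Phi$ has boundary value $0$ on the first cut and $\pi\kappa$ on the second. For fixed $\kappa$ and large $u$ in the upper or lower half-plane, $\Phi'=\mp2i[1-\kappa/(2u)+O(u^{-2})]$, so $\re\Phi=2|\im u|+O(1)$. The subharmonic function $\ln|G(-u)|-\re\Phi(u)$ is thus bounded above, and it is nonpositive on the cuts. By the maximum principle it is nonpositive everywhere. Integration along a ray gives $|\Phi(u)|\le4\sqrt{|u|(\kappa+|u|)}$, and hence
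\begin{equation}
|G(z/\kappa)|\le\exp\left[4\sqrt{|z|(1+|z|/\kappa^2)}\right].
\end{equation}

By Montel's theorem and Cauchy's estimate, a subsequence of the derivatives $f_\kappa(z)=\kappa^{-1}F(z/\kappa)$ converges locally uniformly to an entire function $f$. The limit is nonnegative on the real axis and obeys $|f(z)|\le e^{4\sqrt{|z|+1}}$. For our counterexamples,
\begin{equation}
\int_q^\infty(z-q)z^\nu f_\kappa\,dz<\int_0^q(q-z)z^\nu f_\kappa\,dz\le q^{\nu+1}.
\end{equation}
So no mass escapes to $+\infty$, and $\int_0^\infty f=1$. Fatou's lemma gives
\begin{equation}
\int_0^\infty(z-q)z^\nu f(z)\,dz\le0,
\label{fatou}
\end{equation}
and shows that this integral converges absolutely.

Now use the quadrature formula of Frappier and Olivier, in the form proved by Grozev and Rahman \cite{quad}. For $\nu>-1$, with $j_{\nu,n}$ the positive zeros of $J_\nu$, there are weights $\lambda_n>0$ such that
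\begin{equation}
\int_0^\infty g(k)\,k^{2\nu+1}dk=\sum_{n\ge1}\lambda_n\,g(j_{\nu,n})
\end{equation}
for every even entire $g$ of exponential type at most $2$ for which the integral converges absolutely. (Its use in extremal problems for band-limited functions is well established; see \cite{GIT}.) The function $g(k)=(k^2-j_\nu^2)f(k^2/4)$ qualifies, and it is nonnegative at every node. Therefore $\int_0^\infty(z-j_\nu^2/4)z^\nu f\,dz\ge0$. Since $q<j_\nu^2/4$ and $f\not\equiv0$, this contradicts (\ref{fatou}) and proves (\ref{extremal}).

To deduce (\ref{cost}), put $\varepsilon=q/\kappa$ and take $\kappa$ large enough that $\varepsilon+e^{-\pi\kappa}\le1/2$. It suffices to show that every elementary pair obeys
\begin{equation}
I\equiv\int_0^\infty(\varepsilon-\omega)\,wF\,d\omega\le2\varepsilon e^{-\pi\kappa}|\mu_-| .
\label{pair}
\end{equation}
We may assume $I>0$. Because $w/\omega^\nu$ is nondecreasing,
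\begin{equation}
0<I\le\frac{w(\varepsilon)}{\varepsilon^\nu}\int_0^\infty(\varepsilon-\omega)\,\omega^\nu F\,d\omega .
\end{equation}
Then (\ref{extremal}) forces $\int_0^\infty F<e^{-\pi\kappa}\|F\|_1$, and so $I\le\varepsilon w(\varepsilon)e^{-\pi\kappa}\|F\|_1$. By (\ref{sup}) we also have $\int_{-\varepsilon}^0F\le\varepsilon\|F\|_1$. At least half of $\|F\|_1$ therefore comes from $\omega<-\varepsilon$, whence $|\mu_-|\ge w(\varepsilon)\|F\|_1/2$. This proves (\ref{pair}), and summing over the pairs proves (\ref{cost}).

\section{Proof of the Upper Bounds}

Let $\rho$ be any vacuum-outside-$R$ state of energy $E$. Let $p_0\ge p_1\ge\cdots$ be its nonzero eigenvalues and $\psi_i$ its orthonormal eigenvectors, with mean energies $E_i$, so that $E=\sum p_iE_i$. Fix $\eta>0$. All constants and error terms below are independent of $\rho$.

The phase-space condition is needed only to control the very small eigenvalues. Define $\theta$ by $1-4\theta=1/(1+\eta)$, and take $\beta$ from (\ref{phase}) with $N\ge2/\theta$. For a large integer $k$, consider the eigenvalues with $e^{-k-1}<p_i\le e^{-k}$. Those with $\beta E_i>\theta k$ obey
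\begin{equation}
p_i\ln(1/p_i)\le2kp_i\le(2\beta/\theta)\,p_iE_i .
\end{equation}
For the others, take $n=\lceil e^{\theta k}\rceil$. By (\ref{licht}) and (\ref{phase}),
$\|(1-Q_n)e^{-\beta H}\psi_i\|\le Ce^{-2k}e^{(k+1)/2}\le\frac12e^{-\theta k}$. Jensen's inequality then gives
\begin{equation}
e^{-\theta k}\le\langle\psi_i,e^{-\beta H}\psi_i\rangle\le\|Q_n\psi_i\|+\tfrac12e^{-\theta k}.
\end{equation}
Since $\sum_i\|Q_n\psi_i\|^2\le n$, there are at most $8e^{3\theta k}$ of these eigenvalues. They contribute at most $8(k+1)e^{-(1-3\theta)k}$ to the entropy. Summing over $k$, we obtain constants $C'$ and $\delta_0$ such that
\begin{equation}
\sum_{p_i\le\delta}p_i\ln\frac1{p_i}\le C'\left(x+\delta^{1/(1+\eta)}\right),\qquad0<\delta\le\delta_0 .
\label{tail}
\end{equation}
The eigenvalues above $\delta_0$ contribute at most $\ln(1/\delta_0)$. This proves that $\sigma(R,E)$ is finite at every energy.

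Now let $x\to0$ and take $\delta=x^{1+\eta}$. By (\ref{tail}), the eigenvalues $p_i\le\delta$ have total entropy $O(x)$, and hence total probability $O(x)$. For the rest, put $c_i=|\langle\Omega,\psi_i\rangle|^2$ and apply (\ref{cost}) with
\begin{equation}
A=p_i^{-1/2}(V_i-\langle V_i\rangle),\qquad\pi\kappa=(1+2\eta)\ell .
\end{equation}
Here $\|A\Omega\|^2=1-c_i$ and $\|A^*\Omega\|^2\le1/p_i<x^{-1-\eta}$, so
\begin{equation}
E_i\ge\varepsilon\,(1-c_i-2x^\eta),\qquad\varepsilon=\frac{\pi q}{(1+2\eta)R\ell}.
\label{each}
\end{equation}
In a theory with a mass gap, the same inequality holds directly with $\varepsilon=m_0$. In either case $E/\varepsilon\to0$ and $x=O(E/\varepsilon)$.

Multiplying (\ref{each}) by $p_i$ and summing shows that $\sum_ip_ic_i\to1$. Since $\sum_ic_i\le1$, that sum is at most $p_0$, so $p_0\to1$. It is also at most $c_0+1-p_0$, so $c_0\to1$. Consequently $c_i\le1-c_0\to0$ uniformly for $i\ge1$, and a second use of (\ref{each}) gives
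\begin{equation}
\sum_{i\ge1,\ p_i>\delta}p_i\le(1+o(1))\,\frac E\varepsilon .
\end{equation}
Each of these eigenvalues has $\ln(1/p_i)\le(1+\eta)\ell$. The largest eigenvalue contributes $p_0\ln(1/p_0)\le1-p_0=O(E/\varepsilon)$. Adding the three contributions,
\begin{equation}
S\le(1+\eta+o(1))\,\frac{E\,\ell}{\varepsilon}.
\label{upper}
\end{equation}

With $\varepsilon=m_0$, letting $\eta\to0$ gives the upper bound in (\ref{gap}). With the $\varepsilon$ of (\ref{each}), inequality (\ref{upper}) reads
\begin{equation}
\limsup_{x\to0}\frac{\sigma(R,E)}{x\ell^2}\le\frac{(1+\eta)(1+2\eta)}{2\pi^2q}.
\end{equation}
The right side tends to $C_\nu$ as $\eta\to0$ and $q\to j_\nu^2/4$. Section 4 allows $\nu=d-3$ in every theory and $\nu=2\Delta-1$ in a conformal one. Together with Section 5, this proves (\ref{univ})--(\ref{gap}).

The proof also shows why the states considered in \cite{Page08,Page18}, which are mixtures of vectors $U\Omega$ with $U\in\M_R$ unitary, give only one logarithm. For $A=U-\langle U\rangle$ we have $\|A^*\Omega\|=\|A\Omega\|$. Inequality (\ref{cost}), with $\kappa$ large but fixed, then gives $1-p_0\le1-\langle\Omega,\rho\Omega\rangle=O(x)$ for any such mixture. With (\ref{tail}) this yields $S=O(x\ell)$. The second logarithm thus requires nonunitary local operations such as (\ref{state}).

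\section{Conclusions}

Under Haag duality and the phase-space condition (\ref{phase}), the entropy of vacuum-outside-$R$ states of given mean energy is bounded, as Page conjectured. At low energy in four dimensions, the best bound valid for all such theories is
\begin{equation}
S\le\left(\frac{4}{\pi j_1^2}+o(1)\right)RE\,\ln^2\frac1{RE}.
\end{equation}
It is attained by states of rank two in any theory with a massless scalar. In a conformal field theory the exact coefficient depends only on the lowest scaling dimension. In both cases the maximum entropy is that of a system with an energy gap $\pi j_\nu^2/(4R\ell)$, like a box with size of order $R\ln(1/x)$. This is the kind of unbounded growth that Olum conjectured for his one-dimensional model.

These results concern the leading term, and the energy below which it dominates may depend on the theory. For gapless theories that are not conformal and have no massless scalar, the bound (\ref{univ}) holds, but I have not determined the exact coefficient.

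\begin{thebibliography}{99}

\bibitem{Bek} J.~D.~Bekenstein, Phys.\ Rev.\ D {\bf 23}, 287 (1981).

\bibitem{Page18} D.~N.~Page, ``The Bekenstein bound,'' arXiv:1804.10623.

\bibitem{Casini} H.~Casini, Class.\ Quant.\ Grav.\ {\bf 25}, 205021 (2008).

\bibitem{LX} R.~Longo and F.~Xu, J.\ Geom.\ Phys.\ {\bf 130}, 113 (2018).

\bibitem{BC} D.~D.~Blanco and H.~Casini, Phys.\ Rev.\ Lett.\ {\bf 111}, 221601 (2013).

\bibitem{Longo} R.~Longo, ``A Bekenstein-type bound in QFT,'' arXiv:2409.14408.

\bibitem{HL} S.~Hollands and R.~Longo, ``Bekenstein bound for approximately local charged states,'' Rev.\ Math.\ Phys.\ (2025).

\bibitem{HLM} S.~Hollands, R.~Longo, and G.~Morsella, ``Bekenstein's bound for wave packets,'' arXiv:2602.03606.

\bibitem{HW} P.~Hayden and J.~Wang, ``What exactly does Bekenstein bound?,'' arXiv:2309.07436.

\bibitem{Page08} D.~N.~Page, ``Defining entropy bounds,'' arXiv:hep-th/0007238.

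\bibitem{Olum} K.~D.~Olum, ``Entropy of localized states and black hole evaporation,'' arXiv:hep-th/9610086; ``Entropy of very low energy localized states,'' arXiv:hep-th/9709041.

\bibitem{Licht} A.~L.~Licht, J.\ Math.\ Phys.\ {\bf 4}, 1443 (1963).

\bibitem{BW} D.~Buchholz and E.~H.~Wichmann, Commun.\ Math.\ Phys.\ {\bf 106}, 321 (1986).

\bibitem{HiL} P.~D.~Hislop and R.~Longo, Commun.\ Math.\ Phys.\ {\bf 84}, 71 (1982).

\bibitem{BGL} R.~Brunetti, D.~Guido, and R.~Longo, Commun.\ Math.\ Phys.\ {\bf 156}, 201 (1993).

\bibitem{BDL} D.~Buchholz, C.~D'Antoni, and R.~Longo, Commun.\ Math.\ Phys.\ {\bf 270}, 267 (2007), arXiv:math-ph/0603083.

\bibitem{JLD} R.~Jost and H.~Lehmann, Nuovo Cim.\ {\bf 5}, 1598 (1957); F.~J.~Dyson, Phys.\ Rev.\ {\bf 110}, 1460 (1958).

\bibitem{Borchers} H.-J.~Borchers, Commun.\ Math.\ Phys.\ {\bf 143}, 315 (1992).

\bibitem{BKR} R.~Ber, O.~Kenneth, and B.~Reznik, ``Superoscillations underlying remote state preparation for relativistic fields,'' arXiv:1405.0063.

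\bibitem{BRA} J.~Blanco-Romero and F.~Almenares Mendoza, ``Modular lower bounds on Reeh--Schlieder state preparation,'' arXiv:2605.18640.

\bibitem{quad} C.~Frappier and P.~Olivier, Math.\ Comp.\ {\bf 60}, 303 (1993); G.~R.~Grozev and Q.~I.~Rahman, Math.\ Comp.\ {\bf 64}, 715 (1995).

\bibitem{GIT} D.~V.~Gorbachev, V.~I.~Ivanov, and S.~Yu.~Tikhonov, ``Uncertainty principles for eventually constant sign bandlimited functions,'' arXiv:1904.11328.

\end{thebibliography}

\end{document}
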